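\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumitem,hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\cN}{\mathcal N}
\newcommand{\cI}{\mathcal I}
\newcommand{\cC}{\mathcal C}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\runinhead}[1]{\par\smallskip\noindent{\small\scshape #1}\enspace}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title{A Short Proof of Incompressible Euler Blowup Below the $C^{1,\frac13}$ Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $0<\alpha<\frac13$ we give an explicit axisymmetric no-swirl velocity in $C^{1,\alpha}(\R^3)\cap L^2(\R^3)$ whose Euler evolution becomes singular at a stagnation point. The vorticity norm and the axial strain are both comparable to $(T^*-t)^{-1}$, and the meridional Jacobian $J(t)$ obeys a two-sided power law. These conclusions survive every small bounded multiplicative perturbation of the vorticity that keeps it in $C^\alpha$. The proof consists of one kernel estimate and one Lagrangian bootstrap. It uses neither the pressure nor a self-similar profile. The result is Shkoller's theorem with a different datum and a different exponent in the law for $J$. His statement cannot be kept verbatim: for his own data and small $\alpha$, we prove that the Type--I rates hold but that the law $J(t)\simeq(T^*-t)^{1/(1-3\alpha)}$ is false.
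\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We study singularity formation for the incompressible Euler equations
\[
\p_tu+(u\cdot\nabla)u+\nabla p=0,\qquad \nabla\cdot u=0,\qquad u(\cdot,0)=u_0
\]
on $\R^3$. The velocity is axisymmetric without swirl, $u=u_re_r+u_ze_z$, and the vorticity $\omega=\omega_\theta e_\theta$ is odd in $z$. The origin is then a stagnation point. If $(\phi_r,\phi_z)$ is the meridional flow map, the axial strain and the meridional Jacobian at that point are
\[
S(t):=-\p_zu_z(0,0,t),\qquad J(t):=\det\nabla_{(R,Z)}(\phi_r,\phi_z)(0,0,t).
\]

\subsection{The threshold $\alpha=\frac13$}
Smooth decaying flows in this class are global \cite{UY}. So are finite-energy flows with compactly supported $C^\alpha$ vorticity and $\alpha\ge\frac13$ \cite{Danchin,SWZ}. Elgindi \cite{Elgindi} constructed $C^{1,\alpha}$ singularities for small $\alpha$; see also \cite{EGM,CMZ}. Drivas and Elgindi \cite{DE} conjectured that singularities occur for every $\alpha<\frac13$, and Hou and Zhang \cite{HZ} gave numerical evidence.

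\subsection{Earlier results in the full range}
Shkoller \cite{Shk} treats the explicit data
\begin{equation}\label{eq:target}
\omega_{\theta,0}=-\Gamma\,r^\alpha(1+|x|^2)^{-\gamma/2}\,\Upsilon(\sigma)\,(1+h(\sigma))\qquad(z>0).
\end{equation}
Here $\sigma$ is the polar angle, $\gamma>\alpha+\frac52$, and $h$ is small. The smooth cutoff $\Upsilon$ takes values in $[0,1]$, equals one near $\sigma=0$, and vanishes near $\sigma=\frac\pi2$. Theorems 1.1 and 1.2 of \cite{Shk} assert that, for each $\alpha<\frac13$, the solution blows up at the Type--I rates
\begin{equation}\label{eq:typeI}
\frac{c}{T^*-t}\le\|\omega(\cdot,t)\|_{L^\infty}\le\frac{C}{T^*-t},\qquad
\frac{c}{T^*-t}\le S(t)\le\frac{C}{T^*-t},
\end{equation}
and that
\begin{equation}\label{eq:oldclock}
J(t)\simeq\bigl(\Gamma(T^*-t)\bigr)^{\frac1{1-3\alpha}}.
\end{equation}
The argument there rests on a comparison between the strain and the pressure Hessian.

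Chen \cite{ChenI,ChenII} and Shao, Wei, Zhang and Zhang \cite{SWZZ} obtain Type--I blowup for every $\alpha<\frac13$ by constructing self-similar profiles and proving their stability in finite codimension. Chen's construction has a computer-assisted step. Bang and Cheskidov \cite{BC} give a short multiscale construction of one singular datum that lies in all of these H\"older classes. They obtain no blowup rate and do not assert stability.

\subsection{Key ideas}
Write $w=-\omega_\theta$, and let $(R,Z)$ be the initial position of a particle.

\runinhead{(i) A neutral angular profile.}
The linear strain $(\frac r2,-z)$ preserves $r^2z$. It therefore leaves the vorticity $w=(r/z)^{1/3}$ unchanged, since $w/r=(r^2z)^{-1/3}$ is what the flow transports. We give this profile the amplitude $z^{-\eps}$, which grows slowly toward the origin, and cut it off to a cusp $r\lesssim z^k$. The cusp makes the datum $C^\alpha$.

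\runinhead{(ii) A moving front.}
The fluid at height $Z$ begins to produce strain when the compression has opened the cusp there to an angle of order one. This has happened for $Z\ge Z_*(t)$, where $Z_*(t)$ is a front that moves toward the origin. About $1/\eps$ dyadic shells contribute comparably, so $S\simeq Z_*^{-\eps}/\eps$. The front moves at the rate $\frac d{dt}\log Z_*\simeq-S$. Hence $\frac d{dt}Z_*^\eps\simeq-1$, which gives both the blowup and its rate.

\runinhead{(iii) An explicit self-interaction.}
The deformation of a shell by its own velocity is not small. To leading order, however, it is the Riccati decay $\dot s=-bs^2$ of the local amplitude $s$, and we build the solution of this ODE into the bootstrap. Fluid that leaves a wide cone about the axis is not followed in detail. Conservation of volume controls it.

\smallskip
Several ingredients are borrowed. The balance between angular drift and stretching at the exponent $\frac13$ appears in \cite[Section 4.4]{DE} and in \cite{Shk}, and the use of the flow map on the axis follows \cite{Shk}. The dominance of a hyperbolic strain generated by many scales goes back to Kiselev and \v Sver\'ak \cite{KS} and to \cite{Elgindi}. The seven-dimensional potential of Section~\ref{sec:setting} is taken from \cite{SWZZ}, whose profiles are also slowly decaying and controlled by powers of $r^2z$. Fast radial transport is used in \cite{ChenII} to reduce the dynamics to the axis, and vorticity in ever thinner regions along the axis is used in \cite{BC}. Estimates through the distribution function of $w/r$ are the basis of \cite{Danchin,SWZ}.

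\subsection{Main results}
Fix a smooth function $\chi$ with $0\le\chi\le1$, $\chi=1$ on $[0,1]$, and $\chi=0$ on $[2,\infty)$. For $\alpha\in(0,\frac13)$ and $\eps,\Gamma>0$, set $k=4/(1-3\alpha)$, $L=\eps^{-1/\eps}$, and
\begin{equation}\label{eq:datum}
\omega^*_{\theta,0}(r,z):=-\Gamma\,z^{-\eps}\Bigl(\frac rz\Bigr)^{1/3}\chi\Bigl(\frac{r}{\min\{z^k,z\}}\Bigr)\chi\Bigl(\frac zL\Bigr)\qquad(z>0).
\end{equation}
We extend this function oddly in $z$.

\begin{theorem}[Type--I blowup for an explicit datum]\label{thm:explicit}
For every $\alpha\in(0,\frac13)$ there is $\eps_0>0$ such that the following holds for all $\eps\in(0,\eps_0]$ and $\Gamma>0$. The velocity with vorticity \eqref{eq:datum} belongs to $C^{1,\alpha}(\R^3)\cap L^2(\R^3)$, and its Euler solution has a finite lifespan $T^*$. On $[0,T^*)$ the rates \eqref{eq:typeI} hold, and
\begin{equation}\label{eq:newclock}
c\bigl(\Gamma(T^*-t)\bigr)^\kappa\le J(t)\le C\bigl(\Gamma(T^*-t)\bigr)^\kappa,\qquad\kappa=\frac{k-1}{3\eps}.
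\end{equation}
Moreover $|\omega(x,t)|\le C\Gamma|x|^{-\eps}$, so the vorticity blows up only at the origin. The constants depend only on $\alpha$ and $\eps$.
\end{theorem}

\begin{theorem}[Open-set stability]\label{thm:stable}
There is $\nu=\nu(\alpha)>0$ such that Theorem~\ref{thm:explicit} holds, with the same $\eps_0$ and the same constants, for every initial vorticity $(1+h)\,\omega^*_{\theta,0}e_\theta\in C^\alpha(\R^3)$ in which $h(r,z)$ is even in $z$ and $\|h\|_{L^\infty}\le\nu$.
\end{theorem}

This class contains all perturbations $h=h(\sigma)$ in a small ball of $C^\alpha$, and in particular the weighted perturbations of \cite{Shk}. No vanishing on the axis is required.

The third theorem concerns the data \eqref{eq:target} themselves.

\begin{theorem}[The data \eqref{eq:target} for small $\alpha$]\label{thm:small}
Fix $\gamma>\frac52$ and $\Upsilon$. There are $\alpha_0,c_*>0$ such that, if $0<\alpha<\alpha_0$, $\Gamma>0$, $h\in C^\alpha$ and $\|h\|_{L^\infty}\le\alpha$, then the solution with datum \eqref{eq:target} has a finite lifespan $T^*$, satisfies \eqref{eq:typeI}, and satisfies
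\[
J(t)\le C\bigl(\Gamma(T^*-t)\bigr)^{\frac{1+c_*}{1-3\alpha}}.
\]
In particular, the lower bound in \eqref{eq:oldclock} is false, already for $h=0$.
\end{theorem}

\subsection{Comparison with the statement of \cite{Shk}}
By Theorem~\ref{thm:small}, Theorems 1.1 and 1.2 of \cite{Shk} do not hold as stated. Theorems~\ref{thm:explicit} and~\ref{thm:stable} retain the whole range of $\alpha$, explicit finite-energy data, blowup at the stagnation point, both two-sided Type--I rates, and stability on an open set. They replace the datum by \eqref{eq:datum} and the law \eqref{eq:oldclock} by \eqref{eq:newclock}. We do not decide whether the particular data \eqref{eq:target} blow up when $\alpha_0\le\alpha<\frac13$.

The disagreement over \eqref{eq:oldclock} can be traced to the lemma of \cite{Shk} that closes its bootstrap assumption (BA4). There $\Gamma J^{3\alpha-1}$ is integrated in time and the result is treated as bounded, whereas under \eqref{eq:oldclock} it grows like $\log(1/J)$. Our proof of Theorem~\ref{thm:small} does not rely on this remark.

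Sections~\ref{sec:setting}--\ref{sec:blowup} prove Theorems~\ref{thm:explicit} and~\ref{thm:stable} together. Section~\ref{sec:small} proves Theorem~\ref{thm:small} and depends only on Section~\ref{sec:setting}.

\section{The Axisymmetric No-Swirl Setting}\label{sec:setting}

\subsection{Local theory and the flow map}
We use the following classical result \cite{BKM}, \cite[Chapter 4]{Chemin}. A divergence-free $u_0\in C^{1,\alpha}\cap L^2$ generates a unique maximal solution $u\in L^\infty_{\rm loc}([0,T^*);C^{1,\alpha}\cap L^2)$, and
\begin{equation}\label{eq:BKM}
T^*<\infty\quad\Longrightarrow\quad\int_0^{T^*}\|\omega(\cdot,t)\|_{L^\infty}\,dt=\infty .
\end{equation}
The symmetries are preserved, and $\nabla u$ is bounded and uniformly continuous on $\R^3\times[0,t_1]$ for $t_1<T^*$. By the Hardy--Littlewood--Sobolev and Schauder estimates, a vorticity in $C^\alpha\cap L^{6/5}$ has its velocity in $C^{1,\alpha}\cap L^2$. Rescaling time, we take $\Gamma=1$.

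We work in the quadrant $r,z>0$, where $w=-\omega_\theta\ge0$, and we write $\tau=r/z=\tan\sigma$. The particle with label $(R,Z)$ has position $x=(r,z)$ at time $t$. The flow preserves the measure $d\vol=r\,dr\,dz$ and transports
\[
\xi:=w/r=w_0(R,Z)/R .
\]
Let $B(Z,t)=\phi_z(0,Z,t)$ be the flow on the axis, and let $\zeta(\cdot,t)$ be the inverse of $B(\cdot,t)$. Incompressibility gives $r^2/R^2\to1/\p_ZB$ as $R\to0$. Hence $J^2=\p_ZB(0,t)$ and $\dot J=-\frac12SJ$.

\subsection{The seven-dimensional potential}
Write the stream function as $r^2zG$, so that
\begin{equation}\label{eq:uG}
\frac{u_r}r=G+zG_z,\qquad-\frac{u_z}z=2G+rG_r .
\end{equation}
The function $G=-(r^2z)^{-1}\int_0^rr'u_z\,dr'$ is bounded and continuous, vanishes at infinity, and satisfies $2G(0,t)=S(t)$. Taking the curl of \eqref{eq:uG} gives
\[
G_{rr}+\tfrac3rG_r+G_{zz}+\tfrac2zG_z=-\frac w{rz}.
\]
The left side is the Laplacian on $\R^4\times\R^3$, acting on functions of the two radii $r,z$. The sets $\{r=0\}$ and $\{z=0\}$ have zero capacity there. Therefore
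\begin{equation}\label{eq:G}
G(x)=\int_{\R^7}\cN(x-x')\frac{w(x')}{r'z'}\,dx'>0,\qquad\cN(x)=c_7|x|^{-5}.
\end{equation}
We identify a point of the quadrant with any of its lifts to $\R^7$. On functions of $r',z'$, the measure $dx'/(r'z')$ is a constant multiple of $r'^2z'\,dr'dz'$. Since $w\le C_tr^\alpha$, we may differentiate \eqref{eq:G} where $z>0$. This gives $|x||\nabla G(x)|\le C\,\cI[w](x)$, where
\[
\cI[F](x):=|x|\int_{\R^7}\frac{F(x')}{|x-x'|^6\,r'z'}\,dx' .
\]

\subsection{Two facts about the kernel}
For $F\ge0$ and the shell $\mathcal S_\rho=\{\rho\le|x|<2\rho\}$, set
\[
\|F\|_\rho:=\sup_{\mathcal S_\rho\cap\{\tau\le1\}}\tau^{-1/6}F+\Bigl(\rho^{-2}\iint_{\mathcal S_\rho\cap\{\tau\ge1\}}F^{5/2}\,dr\,dz\Bigr)^{2/5}.
\]
Since $\frac52(\frac13+\frac1{25})<1$, we have
\begin{equation}\label{eq:angular}
\bigl\|\tau^{1/6}+\tau^{1/3}(1+\tau)^{1/25}\bigr\|_\rho\le C .
\end{equation}

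\begin{lemma}[Kernel estimate]\label{lem:kernel}
Fix $x$, and suppose that $\|F\|_\rho\le\beta\max\{\rho/|x|,|x|/\rho\}^{1/2}$ for all $\rho>0$. Then
\[
\cI[F](x)\le C\beta\,(|x|/z)^{4/5}.
\]
If in addition $r\le z$ and $F$ is supported in $\{\tau\ge H\}$ with $H\ge2$, then $\cI[F](x)\le C\beta/H$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:kernel}]
By scaling, assume $|x|=1$. On a dyadic shell with $\rho\le\frac14$ or $\rho\ge2$ we have $|x-x'|\simeq\max\{1,\rho\}$. Such a shell contributes at most
\[
C\max\{1,\rho\}^{-6}\iint_{\mathcal S_\rho}F\,r'^2z'\,dr'dz'\le C\min\{\rho^5,\rho^{-1}\}\|F\|_\rho ,
\]
and these bounds are summable. Under the additional hypotheses the same computation applies to every shell, and $z'\le2\rho/H$ gives the factor $1/H$.

It remains to treat $\frac12\le|x'|<2$. Where $\tau'\le1$, we have $F/(r'z')\le C\beta r'^{-5/6}$. The integral of $r'^{-5/6}$ over a ball of radius $d$ in $\R^7$ is at most $Cd^{6+1/6}$. Summing over dyadic $d$ bounds this part by $C\beta$.

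Where $\tau'\ge1$, let $d$ be the distance from $(r,z)$ to $(r',z')$ in the plane. In terms of the angular variables $e,e'\in\mathbb S^3$ and $\hat e,\hat e'\in\mathbb S^2$,
\[
|x-x'|^2=d^2+rr'|e-e'|^2+zz'|\hat e-\hat e'|^2 .
\]
Either $d\ge c$ or $rr'\ge c$. Integrating first over $\mathbb S^3$ and then over $\mathbb S^2$, we obtain
\[
r'^2z'\iint\frac{de'\,d\hat e'}{|x-x'|^6}\le C\min\Bigl\{\frac{z'}{d^3},\frac1{zd}\Bigr\}\le\frac C{d(z+d)},
\]
where we used $z'\le z+d$. The right side has norm $Cz^{-4/5}$ in $L^{5/3}(\R^2)$. H\"older's inequality finishes the proof.
\end{proof}

\begin{lemma}[The homogeneous profile]\label{lem:homog}
There is an absolute constant $b>0$ such that, whenever $z>0$,
\[
\int_{\R^7}x\cdot\nabla\cN(x-x')\,\frac{\tau'^{1/3}}{r'z'}\,dx'=-\tfrac32b .
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:homog}]
The integral converges absolutely by Lemma~\ref{lem:kernel}. The density $\varphi=\tau^{1/3}/(rz)$ is homogeneous of degree $-2$. Hence $G_\rho(x)=\int_{|x'|<\rho}\cN(x-x')\varphi(x')\,dx'$ is a function of $x/\rho$ alone. For $\rho>|x|$ it follows that
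\[
x\cdot\nabla G_\rho=-\rho\,\p_\rho G_\rho=-\rho\int_{|x'|=\rho}\cN(x-x')\varphi(x')\,dS .
\]
As $\rho\to\infty$, the right side tends to $-\int_{\mathbb S^6}\cN\varphi\,dS<0$.
\end{proof}

\section{The Initial Data and the Bootstrap Assumptions}\label{sec:boot}

\subsection{The data}
Set
\[
\Lambda:=\tfrac{2k+1}3\ge3,\qquad P(Z):=\min\{Z^\Lambda,Z\},\qquad a:=\frac R{\min\{Z^k,Z\}}=\Bigl(\frac{R^2Z}{P(Z)^3}\Bigr)^{1/2}.
\]
For the data of Theorem~\ref{thm:stable}, with $\nu\le\frac12$,
\begin{equation}\label{eq:xi0}
\xi=Z^{-\eps}(R^2Z)^{-1/3}f(R,Z),\qquad
\begin{cases}
0\le f\le2,\\
f=0&\text{if }a\ge2,\\
|f-1|\le\nu&\text{if }a\le1\text{ and }Z\le L.
\end{cases}
\end{equation}
Apart from the regularity of the datum, this is all that the proof uses.

To check the regularity of \eqref{eq:datum}, consider a height $Z\le1$, where the support has width comparable to $Z^k$. The field $r^{1/3}e_\theta$ is $C^{1/3}$. After rescaling to this width, the vorticity is therefore $Z^{(k-1)/3-\eps}$ times a field that is bounded in $C^{1/3}$. Since $k(1-3\alpha)=4$, this amplitude is at most $(Z^k)^\alpha$ for $\eps\le1$. Thus the vorticity is in $C^\alpha$, and it has compact support. The same argument applies after multiplication by $1+h(\sigma)$ with $h\in C^\alpha$.

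\subsection{The front}
Define
\[
v(Z,t):=\log\frac{P(Z)}{B(Z,t)},\qquad\text{so that}\qquad\dot v=2G(0,B,t)>0 .
\]
Initially $v<0$ for $Z<1$ and $v=0$ for $Z\ge1$. We shall see that $e^{3v/2}$ is comparable to the opening of the cusp at the label $Z$. Let $t_Z\in[0,\infty]$ be the first time at which $v(Z,t)\ge0$, and put
\[
Z_*(t):=\inf\{Z:v(Z,t)\ge0\}\in(0,1],\qquad\ell(t):=Z_*(t)^\Lambda,\qquad n(Z,t):=bZ^{-\eps}(t-t_Z)_+ .
\]
The amplitude $s=Z^{-\eps}/(1+n)$ solves $\dot s=-bs^2$ for $t>t_Z$. We also use two Eulerian weights,
\[
m(z,t):=\max\{\zeta(z,t),Z_*(t)\}^{-\eps},\qquad\beta(\rho,t):=m(\rho,t)\min\{1,\rho/\ell(t)\}^{1/10}.
\]

Let $H=\eps^{-1/2}$ and $\cC=\{\tau\le H\}$. A particle is \emph{fresh} at time $t$ if it has stayed in $\cC$ throughout $[0,t]$, and \emph{spent} otherwise. For a fresh particle, set
\[
g:=\log\frac{r^2z\,(1+n(Z,t))^3}{R^2Z}.
\]

\subsection{Bootstrap assumptions}
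We assume the following on an interval $[0,t_1]\subset[0,T^*)$.
\begin{enumerate}[label=(BA\arabic*)]
\item \emph{Hyperbolicity.} In $\cC$, $\ \min\{u_r/r,\,-u_z/z\}\ge c_1m(z,t)/\eps-1$.
\item \emph{Axial strain.} On the axis, $\ 2G(0,z,t)\le A\,m(z,t)/\eps+1$.
\item \emph{Flow map.} Every fresh particle satisfies
\[
|g|\le\min\{\delta e^{Kn(Z,t)},\tfrac12\},\qquad\bigl|\log\bigl(z/B(Z,t)\bigr)\bigr|\le1 .
\]
\end{enumerate}

\subsection{Order of the constants}
The constant $c_1$ is absolute, and $A\ge1$ is large; both are fixed in Lemma~\ref{lem:strain}. Next $K$ and $\delta$ are fixed in Lemma~\ref{lem:flow}, and we put $\nu=\delta$. Finally $\eps$ is taken small in terms of all of these. Unnamed constants $c,C$ may depend on $k$ and $c_1$, but not on $A$, $K$, $\delta$ or $\eps$.

\section{Closure of the Bootstrap Assumptions}\label{sec:closure}

Throughout this section we assume (BA1)--(BA3). We write $\p=Z\p_Z$ and $p=\p\log B$.

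\subsection{Motion of the front}

\begin{lemma}[The front and the axis map]\label{lem:front}
The following hold on $[0,t_1]$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item We have $\{v<0\}=(0,Z_*)$ and $B(Z_*,t)=\ell$. Moreover
\[
-(A+1)\le\tfrac d{dt}Z_*^\eps\le-c,\qquad t\le C,\qquad n\le C .
\]
\item We have $\frac12(1+n)^3\le p\le C$, $\ |\p v|\le C$, $\ |\p n|\le C\eps$, and $-2\eps\le z\p_z\log m\le0$.
\item If $Z\ge Z_*$, then $1+n\le2e^v$ and $v\le CA/\eps$. If $Z\le Z_*$, then
\[
e^v\le Z/Z_*\le(B/\ell)^{1/2}\le e^{v/(4\Lambda)} .
\]
\item Spent particles satisfy $\tau\ge cH$. Along a fresh particle, for $0<\eta\le1$,
\[
\int_0^tm\,\tau\,dt'\le C\eps H,\qquad\int_0^tm\,e^{-\eta|v|}\,dt'\le C\eps/\eta ,
\]
where $m=m(z,t')$ and $v=v(Z,t')$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:front}]
Letting $R\to0$ in (BA3) gives
\begin{equation}\label{eq:p}
\tfrac12(1+n)^3\le p\le2(1+n)^3 .
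\end{equation}
Where $v\le0$ and $Z<1$, we have $n=0$, so $\p v=\Lambda-p\in[1,\Lambda]$. This identifies the set $\{v<0\}$ and gives the second part of (c). By the implicit function theorem,
\[
\tfrac d{dt}Z_*^\eps=-\eps Z_*^\eps\,\frac{2G(0,\ell,t)}{\p v(Z_*,t)} .
\]
Since $m(\ell,t)=Z_*^{-\eps}\ge1$, assumptions (BA1) and (BA2) give the bounds on this derivative.

Integrating these bounds yields $t\le C$ and $t-t_Z\le CZ^\eps$ for $Z\ge Z_*$. Inverting them yields $|\p t_Z|\le C\eps Z^\eps$. Hence $n\le C$ and $|\p n|\le C\eps$. The rest of (b) follows from \eqref{eq:p}.

For $t\ge t_Z$ we have $m(B(Z,t),t)=Z^{-\eps}$. Integrating (BA1) and (BA2) from $t_Z$ gives
\[
\frac{c_1n}{b\eps}-t\le v\le\frac{An}{b\eps}+t .
\]
This proves the first part of (c) for small $\eps$.

While a particle is in $\cC$, (BA1) gives $\frac d{dt}(e^{2t}\tau)\ge2c_1m\tau/\eps$. This proves the first two claims of (d). Along a fresh particle, (BA3) and (b) give $m(z,t)\le2m(B,t)$, and (BA1) gives $m(B,t)\le C\eps(\dot v+1)$. As $v$ is increasing, the last claim follows.
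\end{proof}

We record two consequences. By \eqref{eq:p} and (BA3), a fresh particle satisfies $|\log(\zeta(z,t)/Z)|\le2$. By (b), $\frac12m(z)\le m(|x|)\le m(z)$ in $\cC$ when $\eps$ is small.

\subsection{Vorticity and strain}

\begin{lemma}[Vorticity bounds]\label{lem:vort}
There is an absolute constant $c_0>0$ such that, with $\zeta=\zeta(z,t)$,
\begin{equation}\label{eq:lower}
w\ge c_0\,\frac{\tau^{1/3}\zeta^{-\eps}}{1+n(\zeta,t)}\qquad\text{if }\tau\le\tfrac1{20}\text{ and }e^2Z_*\le\zeta\le e^{-2}L .
\end{equation}
The vorticities carried by the fresh and by the spent particles satisfy
\begin{equation}\label{eq:upper}
w_{\rm fresh}\le C\beta(|x|)\bigl(\tau^{1/6}+\tau^{1/3}\bigr),\qquad\|w_{\rm spent}\|_\rho\le\eps^{-2/5}\beta(\rho).
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:vort}]
\runinhead{Step 1: Fresh particles.}
By \eqref{eq:xi0} and the definitions of $g$ and $v$,
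\begin{equation}\label{eq:fresh}
w=\tau^{1/3}f\,\frac{Z^{-\eps}e^{g/3}}{1+n},\qquad a^2=\tau^2(1+n)^3e^{-g-3v}\Bigl(\frac zB\Bigr)^3 .
\end{equation}
If $Z\ge Z_*$, then $1+n\le2e^v$ gives $a\le20\tau$. In the region of \eqref{eq:lower} every particle is fresh and has $Z_*\le Z\le L$, so $f\ge\frac12$. Since $|n(Z,t)-n(\zeta,t)|\le C\eps\le1$, we obtain \eqref{eq:lower} with an absolute constant.

For $Z\ge Z_*$ we have $z\ge\ell/e$, and the first bound in \eqref{eq:upper} is immediate from \eqref{eq:fresh}. Now let $Z<Z_*$. Where $w\ne0$, we have $a\le2$, so $\tau\le Ce^{3v/2}$ and $|x|\simeq B$. By Lemma~\ref{lem:front}(c),
\[
w\le C\tau^{1/6}e^{v/4}Z^{-\eps}\le C\tau^{1/6}Z_*^{-\eps}(Z/Z_*)^{1/5}\le C\tau^{1/6}\beta(|x|).
\]

\runinhead{Step 2: Spent particles at scales $\rho\le\ell$.}
A spent particle with $w\neq0$ first reached $\tau=H$ at some time $t_0\le t$, when it was still fresh. At that time $H\le Ce^{3v/2}$, so
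\begin{equation}\label{eq:exit}
t_0>t_Z,\qquad Z\ge Z_*(t_0),\qquad z(t_0)\ge\ell(t_0)/e .
\end{equation}
By \eqref{eq:fresh}, $\xi\le CH^{-2/3}Z^{-\eps}/z(t_0)\le Z_*(t)^{-\eps}/\ell(t)$. Thus $w_{\rm spent}\le2\beta(\rho)$ on $\mathcal S_\rho$ for $\rho\le\ell$.

\runinhead{Step 3: Spent particles at scales $\rho\ge\ell$.}
Put $\lambda_Z=Z^{-\eps}/P(Z)$. By \eqref{eq:xi0},
\[
\vol\{\xi>\lambda_Z\}\le C\int_0^ZP(Z')^3\frac{dZ'}{Z'}+CP(Z)^3\int_Z^\infty\Bigl(\frac Z{Z'}\Bigr)^{3\eps}\frac{dZ'}{Z'}\le\frac C\eps P(Z)^3 .
\]
This holds at all times, because the flow preserves volume. For $Z'\le Z$ we have $\lambda_{Z'}/\lambda_Z\le(P(Z)/P(Z'))^{1+\eps}$. Hence, with $q=3/(1+\eps)$,
\[
\vol\{\xi>\lambda\}\le C\eps^{-1}P(Z)^3(\lambda_Z/\lambda)^q\qquad(\lambda\ge\lambda_Z).
\]
Take $Z=\zeta(\rho,t)$, so that $P(Z)=\rho e^v$ and $\beta(\rho)=Z^{-\eps}$. Since $0\le(3-q)v\le CA$, we obtain
\[
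\vol\{\xi>j\,\beta(\rho)/\rho\}\le C\eps^{-1}e^{CA}\rho^3j^{-q}\qquad(j\ge1).
\]
Spent particles in $\mathcal S_\rho$ have $r\simeq\rho$, and $q\ge2.9$. Integrating the distribution function gives
\[
\|w_{\rm spent}\|_\rho\le C(e^{CA}/\eps)^{1/q}\beta(\rho)\le\eps^{-2/5}\beta(\rho)
\]
for small $\eps$.
\end{proof}

\begin{lemma}[Improvement of (BA1) and (BA2)]\label{lem:strain}
We have
\begin{align}
|x||\nabla G|&\le C\eps^{-2/5}\beta(|x|)\,(|x|/z)^{4/5}&&\text{everywhere},\label{eq:G1}\\
|x||\nabla G|&\le C\beta(|x|)&&\text{if }\tau\le1 .\label{eq:G2}
\end{align}
The constants $c_1$ and $A$ can be chosen so that
\begin{equation}\label{eq:improved}
\min\Bigl\{\frac{u_r}r,-\frac{u_z}z\Bigr\}\ge\frac{2c_1m}\eps-\frac12\quad\text{in }\cC,\qquad2G(0,z,t)\le\frac{Am}{2\eps}.
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:strain}]
We have $|\rho\p_\rho\log\beta|\le\frac1{10}$. So \eqref{eq:G1} follows from \eqref{eq:upper}, \eqref{eq:angular} and Lemma~\ref{lem:kernel}. If $\tau\le1$, the second part of that lemma bounds the spent contribution by $C\eps^{-2/5}\beta/H=C\eps^{1/10}\beta$. This gives \eqref{eq:G2}.

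Let $x\in\cC$. In \eqref{eq:G} keep only the sources that lie in the region of \eqref{eq:lower} and have $z'\ge2Hz$. For these, $|x-x'|\le2|x'|$, and
\[
\frac{dz'}{z'}=p\,\frac{d\zeta}\zeta\ge\frac{1+n}2\,\frac{d\zeta}\zeta .
\]
The factor $1+n$ cancels the one in \eqref{eq:lower}. Put $\zeta_1=\max\{\zeta(2Hz,t),e^2Z_*\}$, so that $\zeta_1^{-\eps}\ge\frac12m(z)$. With an absolute constant $c_0'\in(0,\frac14]$,
\[
G(x)\ge c_0'\int_{\zeta_1}^{e^{-2}L}\zeta^{-\eps}\frac{d\zeta}\zeta\ge\frac{c_0'}\eps\Bigl(\frac{m(z)}2-2\eps\Bigr).
\]
(The inequality is trivial if $\zeta_1>e^{-2}L$.) Set $c_1=c_0'/6$, so that $G\ge3c_1m/\eps-\frac12$ in $\cC$. By \eqref{eq:G1}, $|x||\nabla G|\le C\eps^{-4/5}m$ in $\cC$. The first bound in \eqref{eq:improved} now follows from \eqref{eq:uG}.

Finally, integrate \eqref{eq:G2} along the axis from infinity and use $p\le C$:
\[
G(0,z,t)\le C\int_z^\infty\beta(\rho)\frac{d\rho}\rho\le\frac{Cm(z)}\eps .
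\]
This constant does not depend on $A$, so we may take $A=4C$.
\end{proof}

\subsection{The flow map in the cone}

\begin{lemma}[Improvement of (BA3)]\label{lem:flow}
The constants $K$ and $\delta$ can be chosen so that every fresh particle satisfies
\[
|g|\le\tfrac12\delta e^{Kn}\le\tfrac14,\qquad|\log(z/B)|\le\tfrac12 .
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:flow}]
\runinhead{Step 1: The height.}
By \eqref{eq:G1}, $|\nabla G|\le C\eps^{-2/5}m(z)/z$. Hence \eqref{eq:uG} gives $|u_z(r,z)-u_z(0,z)|\le C\eps^{-2/5}m\,r$. Along the particle,
\[
\Bigl|\frac d{dt}\log\zeta(z,t)\Bigr|=\frac{|u_z(r,z)-u_z(0,z)|}{p(\zeta,t)\,z}\le C\eps^{-2/5}m\tau .
\]
By Lemma~\ref{lem:front}(d), $|\log(\zeta/Z)|\le C\eps^{3/5}H=C\eps^{1/10}$. Since $p\le C$, the bound on $z/B$ follows.

\runinhead{Step 2: The equation for $g$.}
By \eqref{eq:uG},
\[
\dot g=2x\cdot\nabla G-3rG_r+\frac{3\dot n}{1+n},\qquad\dot n=bZ^{-\eps}\mathbf 1_{v\ge0}.
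\]
We claim that, for some $\eta=\eta(k)>0$,
\begin{equation}\label{eq:gdot}
|\dot g|\le C\bigl(\delta e^{Kn}+\eps^{1/10}\bigr)\dot n+C\eps^{-2/5}m\bigl(\tau+e^{-\eta|v|}\bigr)+C\eps .
\end{equation}
If $\tau\ge1$, this follows from \eqref{eq:G1} and $\dot n\le Cm$. If $\tau\le1$ and $v<0$, then $\dot n=0$. In that case \eqref{eq:gdot} follows from \eqref{eq:G2}, because $\beta(|x|)\le Cme^{v/(20\Lambda)}$ by Lemma~\ref{lem:front}(c).

\runinhead{Step 3: The case $\tau\le1$ and $v\ge0$.}
Now $m\simeq Z^{-\eps}\simeq\dot n$, and $|rG_r|\le Cm\tau$ by \eqref{eq:G2}. With $s=Z^{-\eps}/(1+n)$, Lemma~\ref{lem:homog} gives
\[
\Bigl|2x\cdot\nabla G+\frac{3\dot n}{1+n}\Bigr|=|2x\cdot\nabla G+3bs|\le C\,\cI\bigl[\,|w-s\tau^{1/3}|\,\bigr](x).
\]
The sources with $\tau'\ge cH$ contribute at most $C\eps^{1/10}m$, by \eqref{eq:upper} and the second part of Lemma~\ref{lem:kernel}.

Every other source $x'$ is a fresh particle. Use primes for its quantities, and let $D=|\log(Z'/Z)|$. By Lemma~\ref{lem:front}(b), $|n'-n|\le C\eps D$ and $v'\ge v-CD$. Therefore
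\[
\Bigl|\frac{Z'^{-\eps}}{1+n'}-s\Bigr|\le C\eps De^{\eps D}m,\qquad|g'|\le\delta e^{Kn}e^{CK\eps D}.
\]
By \eqref{eq:xi0}, $|f'-1|\le\delta+a'^\eta+\mathbf 1_{Z'>L}$. Here $Z'^{-\eps}\mathbf 1_{Z'>L}\le\eps$, and \eqref{eq:fresh} gives
\[
a'^\eta\le C\tau'^\eta e^{-\eta v}e^{C\eta D}.
\]
Fix $\eta\le1/(20\Lambda)$ small, and then take $\eps$ small. Inserting these bounds in \eqref{eq:fresh}, we find
\[
|w(x')-s\tau'^{1/3}|\le C\tau'^{1/3}(1+\tau')^{1/50}e^{D/100}\Bigl[m\bigl(\delta e^{Kn}+\eps+e^{-\eta v}\bigr)+\eps\Bigr].
\]
Since $D\le2|\log(z'/z)|+4$,
\[
e^{D/100}\le C(1+\tau')^{1/50}\max\{|x'|/|x|,|x|/|x'|\}^{1/50}.
\]
By \eqref{eq:angular} and Lemma~\ref{lem:kernel}, these sources contribute at most $C$ times the square bracket. This proves \eqref{eq:gdot}.

\runinhead{Step 4: Integration in time.}
We have $g(0)=0$. By \eqref{eq:gdot} and Lemma~\ref{lem:front}(a),(d),
\[
|g|\le\frac CK\,\delta e^{Kn}+C\eps^{1/10}.
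\]
Choose $K=4C$. Since $n\le C$, we can then choose $\delta$ so that $\delta e^{Kn}\le\frac12$. Finally take $\eps$ so small that $C\eps^{1/10}\le\delta/4$.
\end{proof}

\section{Euler Blowup and Its Stability}\label{sec:blowup}

\begin{proof}[Proof of Theorems~\ref{thm:explicit} and~\ref{thm:stable}]
\runinhead{Step 1: The bootstrap holds up to $T^*$.}
At $t=0$ we have $B=Z$, $Z_*=1$ and $n=g=0$. So (BA3) and parts (b)--(d) of Lemma~\ref{lem:front} hold trivially. Lemmas~\ref{lem:vort} and~\ref{lem:strain} use (BA1) and (BA2) only through Lemma~\ref{lem:front}. They therefore give (BA1) and (BA2) at $t=0$.

On a compact subinterval of $[0,T^*)$, the quantities $u_r/r$, $u_z/z$ and $\log\zeta$ are continuous in time, uniformly in space. The quantities $n$, $g$ and $\log(z/B)$ are continuous in time, uniformly in the label. The bound $v\le\log(Z/Z_*)$ for $Z\le Z_*$ keeps $Z_*$ continuous, and the set of fresh particles only shrinks. Lemmas~\ref{lem:strain} and~\ref{lem:flow} improve each assumption by a uniform margin. Hence (BA1)--(BA3) hold on all of $[0,T^*)$, and Lemma~\ref{lem:front}(a) gives $T^*<\infty$.

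From here on, constants may also depend on $\eps$.

\runinhead{Step 2: The size of the vorticity.}
Fresh particles satisfy $w\le Cm(z,t)$ by \eqref{eq:upper}. Since $\zeta(z,t)\ge z$, they satisfy $w\le C\min\{Z_*^{-\eps},|x|^{-\eps}\}$.

To treat the spent particles, integrate \eqref{eq:G1} along circular arcs from the axis and use \eqref{eq:improved}. This gives $G\le Cm(|x|,t)$, and hence
\[
|u(x,t)|\le C|x|\bigl(G+z|\nabla G|\bigr)\le C|x|\,m(|x|,t).
\]
Consider a spent particle with $w\ne0$ that first reached $\tau=H$ at the point $x_0$ and the time $t_0$. The function $\zeta$ increases in both of its arguments. So whenever $|x(t)|\ge|x_0|$,
\[
m(|x(t)|,t)\le\zeta(z(t_0),t_0)^{-\eps}\le CZ^{-\eps}.
\]
By \eqref{eq:exit}, $t-t_0\le t-t_Z\le CZ^\eps$. It follows that $|x(t)|\le C|x_0|\le CZ$. Since $w/r$ is conserved, $w\le Cw(x_0,t_0)\le CZ^{-\eps}$, and $Z\ge Z_*(t)$.

Thus $w\le C\min\{Z_*^{-\eps},|x|^{-\eps}\}$ everywhere. Together with \eqref{eq:lower} at $\zeta=e^2Z_*$, and with \eqref{eq:improved} as $z\to0$, this shows that
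\begin{equation}\label{eq:sizes}
\|\omega(\cdot,t)\|_{L^\infty}\simeq Z_*(t)^{-\eps}\simeq S(t).
\end{equation}

\runinhead{Step 3: The Type--I rates.}
By \eqref{eq:BKM} and \eqref{eq:sizes}, the decreasing function $Z_*$ tends to zero as $t\uparrow T^*$. Lemma~\ref{lem:front}(a) then gives $Z_*(t)^\eps\simeq T^*-t$. With \eqref{eq:sizes}, this is \eqref{eq:typeI}.

\runinhead{Step 4: The law for $J$.}
Fix $Z<1$. For $t\le t_Z$, \eqref{eq:G2} and Lemma~\ref{lem:front}(c) give
\[
\Bigl|\frac d{dt}\log\frac{B(Z,t)}{J^2Z}\Bigr|=2|G(0,t)-G(0,B,t)|\le Cm\,(B/\ell)^{1/10}\le Cm\,e^{-\eta|v|}.
\]
By Lemma~\ref{lem:front}(d), the time integral is bounded. At $t=t_Z$ we have $B=Z^\Lambda$ and $Z=Z_*(t)$. Hence
\[
J(t)\simeq Z_*(t)^{(\Lambda-1)/2}\simeq(T^*-t)^{(k-1)/(3\eps)},
\]
which is \eqref{eq:newclock}.
\end{proof}

\section{Shkoller's Data for Small $\alpha$}\label{sec:small}

We now prove Theorem~\ref{thm:small}. The argument is a Lagrangian form of the approximation behind Elgindi's fundamental model \cite{Elgindi}. The letters $m,n,g,f,\delta,K$ are redefined in this section, where they play roles similar to their earlier ones.

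We take $\alpha_0<\gamma-\frac52$. The vorticity \eqref{eq:target} then lies in $C^\alpha\cap L^{6/5}$, so Section~\ref{sec:setting} applies. Write $w_0=R^\alpha f(R,Z)$, $\mu=\frac12(1-3\alpha)$ and $\delta=\alpha^{1/2}$.

\subsection{The flow of scales}
Let $\bar G(\rho,t)$ be the mean of $G$ over the sphere of radius $\rho$ in $\R^7$. By the divergence theorem,
\[
\bar b:=-\rho\,\p_\rho\bar G=c\rho^{-5}\iint_{|x|<\rho}w\,r^2z\,dr\,dz\ge0 .
\]
Define $Y(X,t)$ by $\dot Y=-2\bar G(e^Y,t)$ and $Y(X,0)=X\in\R$. Then $\p_t\log Y_X=2\bar b$, so $Y_X\ge1$. We index a point $x$ by the number $X$ for which $Y(X,t)=\log|x|$, and we regard $\bar G$ and $\bar b$ as functions of $(X,t)$. Set
\[
U:=X-Y,\qquad m:=e^{\alpha\min\{X,0\}+\mu U},\qquad n:=\int_0^tm(X,t')\,dt' .
\]
Then
\begin{equation}\label{eq:m}
\dot m=2\mu\bar Gm,\qquad\p_X\log m=\alpha\mathbf 1_{X<0}-\mu(Y_X-1).
\end{equation}
In particular, $\log m$ is $\frac12$-Lipschitz as a function of $\log|x|$.

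For a particle with current index $X$, put $g=\log(r/R)-\frac12U$. The identity $w=fr^\alpha(r/R)^{1-\alpha}$ becomes
\begin{equation}\label{eq:W}
W:=\frac w{m\sin^\alpha\sigma}=f(R,Z)\,e^{\alpha X_+}e^{(1-\alpha)g}.
\end{equation}
Let $F(X)=e^{\alpha X_+}(1+e^{2X})^{-\gamma/2}\le1$. The bootstrap assumptions are
\begin{equation}\label{eq:bootsmall}
W\le C_1e^{-X_+},\qquad|W-F(X)|\le\delta e^{Kn/\alpha}+C_1\sigma,\qquad n\le N\alpha .
\end{equation}
We fix $C_1$ in terms of $\gamma$ and $\Upsilon$, then $N$, then $K$, and finally $\alpha_0$. Unnamed constants do not depend on $K$ or $\alpha$.

\subsection{Proof of Theorem~\ref{thm:small}}
\runinhead{Step 1: The bound on $n$.}
For $X\le0$, the second assumption in \eqref{eq:bootsmall} gives $W\ge c$ in a fixed sector about the axis. Together with the first assumption, this yields
\begin{equation}\label{eq:bbar}
c\,m\mathbf 1_{X\le0}\le\bar b\le Cme^{-X_+},\qquad c\,n\mathbf 1_{X\le0}\le Y_X-1\le Cn ,
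\end{equation}
with constants independent of $N$. Integrating \eqref{eq:m} in time gives $\p_Xn\le\alpha n-cn^2$ for $X<0$, and $\p_Xn\le0$ for $X>0$. Also $n\to0$ as $X\to-\infty$. Hence $n\le\alpha/c$, and the choice $N=2/c$ improves the third assumption. We also obtain
\begin{equation}\label{eq:slow}
t\le n(0,t)\le C\alpha,\qquad|\p_X\log m|\le C\alpha,\qquad|\p_Xn|\le C\alpha n .
\end{equation}

\runinhead{Step 2: The mean strain.}
We have $\bar G(X,t)=\int_X^\infty\bar b\,Y_X\,dX'$. For $X\ge0$ this is at most $Cm(0,t)$. So $U(0,t)\le Cn(0,t)\le C\alpha$, and therefore $m\le2$ and $\bar G\le C$ for $X\ge0$.

For $X<0$, put $Q(X,t)=\int_X^0m\,dX'$. By \eqref{eq:bbar},
\[
cQ\le\bar G\le C(Q+1),\qquad\bar G(X)-\bar G(X')\ge c\bigl(Q(X)-Q(X')\bigr)\quad(X<X'\le0).
\]
Since $\dot Q=2\mu\int_X^0\bar Gm\,dX'$, it follows that
\begin{equation}\label{eq:Q}
cQ^2\le\dot Q\le2\mu\bar GQ-cQ^2 .
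\end{equation}
Comparing \eqref{eq:Q} with \eqref{eq:m} gives $\p_t(m/Q)\ge cm$. Since $n\le tm$, we conclude that
\begin{equation}\label{eq:nG}
nQ\le Cm\quad(X<0),\qquad n\bar G\le Cm\quad(X\in\R).
\end{equation}

\runinhead{Step 3: The velocity.}
Let $E=\delta\alpha^{-1}e^{Kn/\alpha}m$, so that $E\ge m/\delta$. We claim that
\begin{equation}\label{eq:usmall}
\frac{u_r}r=\bar G+O(E),\qquad-\frac{u_z}z=2\bar G+O\Bigl(E\log\frac4{\cos\sigma}\Bigr).
\end{equation}
Normalize lengths so that $|x|=1$. Sources outside $\frac12\le|x'|\le2$ contribute $O(m)$ to $\nabla G$, as in Lemma~\ref{lem:kernel}. Inside that shell $w\le Cm$, and the integral of $1/(r'z')$ over $|x'-x|\le d$ is at most $Cd^7\bigl(\frac1{r+d}+\frac1{z+d}\bigr)$. Sum over dyadic $d$. For $0\le d_0\le1$, the sources with $|x'-x|\ge d_0$ contribute at most
\[
Cm\log\frac4{(r+d_0)z}
\]
to $|\nabla G|$. Taking $d_0=0$ gives $r|G_r|\le Cm\log(4/z)$ and, after integration in the angle, $|G-\bar G|\le Cm$. It also gives $z|G_z|\le CE$ if $r\ge\delta$.

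If $r<\delta$, take $d_0=\delta$. On the remaining ball $|x'-x|\le\delta$, \eqref{eq:bootsmall} and \eqref{eq:slow} give
\[
\frac{w(x')}{r'z'}=m\,r'^{\alpha-1}\bigl(F(X)+O(\delta e^{Kn/\alpha})\bigr).
\]
The main term does not depend on the $\R^3$ variable, so by oddness it contributes nothing to $G_z$. The error contributes $O(E)$, because the integral of $|x-x'|^{-6}r'^{\alpha-1}$ over the ball is at most $C/\alpha$. This proves \eqref{eq:usmall}.

\runinhead{Step 4: Closing the bootstrap.}
Along a particle, \eqref{eq:usmall} gives
\begin{equation}\label{eq:Xdot}
Y_X\dot X=3\bar G\sin^2\sigma+O(E).
\end{equation}
By \eqref{eq:slow} and \eqref{eq:nG}, $\frac d{dt}n(X(t),t)\ge m-C\alpha n(\bar G+E)\ge\frac12m$. Hence
\[
\int_0^tE\,dt'\le\mathcal E:=\frac{2\delta}Ke^{Kn/\alpha},
\]
and $\mathcal E$ is small when $\alpha$ is small. Next,
\[
\dot g=\frac{u_r}r-\bar G+\tfrac12(Y_X-1)\dot X=O(E)+O\bigl(n(\bar G+E)\bigr)=O(E),
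\]
so $|g|\le C\mathcal E$.

While $X\ge0$ we have $\dot X\le C+CE$. Thus $X(t)_+\le X(0)_++1$, where $e^{X(0)}$ is the initial distance of the particle from the origin. By \eqref{eq:W}, $W\le4e^\gamma e^{-X_+}$.

While $\tau\le1$, \eqref{eq:usmall} gives $\dot\tau=(3\bar G+O(E))\tau$. Let $\sigma_1=\sigma_1(\gamma,\Upsilon)$ be small, and suppose that $\sigma(t)\le\sigma_1$. Then $\tau\le2\tau(t)$ at all earlier times, so the particle started where $\Upsilon=1$. Moreover $3\bar G\sin^2\sigma\le\dot\tau+CE$, so \eqref{eq:Xdot} gives $|X(t)-X(0)|\le\tau(t)+C\mathcal E$. By \eqref{eq:W} and $|h|\le\alpha$,
\[
|W-F(X)|\le4\gamma\sigma+C\mathcal E+C\alpha\qquad(\sigma\le\sigma_1).
\]
For $\sigma\ge\sigma_1$ we simply have $|W-F|\le4e^\gamma$.

Take $C_1=8e^\gamma/\sigma_1$, then $K$ large, and then $\alpha_0$ small. This improves the first two assumptions in \eqref{eq:bootsmall}. The same computation verifies them at $t=0$. On compact time intervals, all the quantities in \eqref{eq:bootsmall}, with the first assumption written as $We^{X_+}\le C_1$, are uniformly continuous along particles. So \eqref{eq:bootsmall} holds on $[0,T^*)$, and \eqref{eq:slow} gives $T^*\le C\alpha$.

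\runinhead{Step 5: The Type--I rates.}
Let $\cQ(t)=Q(-\infty,t)\ge1/\alpha$. Since $S=2\bar G(-\infty,t)$, Step 2 gives
\begin{equation}\label{eq:cQ}
S\simeq\cQ,\qquad c\cQ^2\le\dot\cQ\le(1-c)\mu S\cQ ,
\end{equation}
with $c\in(0,1)$ independent of $\alpha$. By \eqref{eq:bootsmall}, $\|\omega\|_{L^\infty}\simeq\sup_{X\le0}m$. By \eqref{eq:slow}, this supremum is at most $C\alpha\cQ$.

For the reverse bound, use \eqref{eq:m} and \eqref{eq:bbar} to choose $c_2>0$ such that $\p_X\log m\ge\alpha/2$ whenever $X<0$ and $n\le c_2\alpha$. Let $X_0$ be the smallest $X\le0$ with $n\ge c_2\alpha$, or $X_0=0$ if there is none. Then
\[
\cQ=\int_{-\infty}^{X_0}m\,dX+Q(X_0,t)\le\frac C\alpha\,m(X_0,t),
\]
where we used \eqref{eq:nG}. Thus $\|\omega\|_{L^\infty}\simeq\alpha\cQ$.

By \eqref{eq:BKM}, $\cQ\to\infty$ as $t\uparrow T^*$. Since $\dot\cQ\simeq\cQ^2$, we obtain $\cQ\simeq(T^*-t)^{-1}$. This proves \eqref{eq:typeI}.

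\runinhead{Step 6: The collapse of $J$.}
Since $S=2\frac d{dt}\log J^{-1}$ and $\cQ(0)=1/\alpha$, the upper bound in \eqref{eq:cQ} integrates to
\[
\cQ\le\alpha^{-1}J^{-(1-c)(1-3\alpha)}.
\]
Define $c_*$ by $1+c_*=1/(1-c)$. Then $J\le\bigl(C(T^*-t)/\alpha\bigr)^{(1+c_*)/(1-3\alpha)}$, which completes the proof. \qed

\end{document}
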